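# Dynamics Creation with Exactly Prescribed Lyapunov Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural Dynamical Transfer Learning (NDTL) creates a dynamical system by fusing the content of one parent with the style of another. What the child inherits is measured afterwards, and the child may lose chaos or blow up. We prove that inheritance can be prescribed. Take any smooth three-dimensional flow with an aperiodic physical measure, and any Lyapunov spectrum with exactly one zero exponent and a negative sum. We construct a child with a hyperbolic attractor that has exactly this spectrum, together with the corresponding entropy and dimension. The child equals the content parent on the sampling grid. Its vector field, invariant measure, and attractor are arbitrarily close to the parent's, and it retains all but an arbitrarily small fraction of the basin. Chaotic children can be chosen polynomial. The vector fields are close in any Hölder norm of exponent below one, and this threshold is sharp. We also show that quadratic equations cannot in general achieve such a transfer, and we give a version with weaker content matching in higher dimensions.

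## I. Introduction

Much of data-driven nonlinear science concerns the recovery of a system that already exists. The converse task is to design a system with chosen behavior. For chaotic flows, that behavior has two aspects. The attractor and its invariant measure describe where trajectories go, while the Lyapunov spectrum describes how they separate.

Existing approaches fall into two groups. The first uses control or learning. Small feedback can stabilize a periodic orbit [1] or produce positive exponents [2]. Kabayama *et al.* generate chaos along a periodic template by a heuristic search over reservoir parameters, without prescribing the exponents [3]. Models with small vector field errors have been observed to have wrong exponents, which motivates Jacobian matching [4]. The second group belongs to smooth ergodic theory. Newhouse, Ruelle, and Takens insert strange attractors near quasiperiodic flows [5]. The flexibility program realizes ranges of exponents for conservative diffeomorphisms [6]. Rego and Varandas realize intermediate dimensions by invariant measures inside a fixed attractor, although these measures need not be observable [7].

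Ma *et al.* recently joined the two aspects in NDTL [8]. They sample two vector fields on a grid, match autoencoder features of one and Gram matrices of the other, and regress the result onto closed-form equations. Their examples show inheritance of dimensions, invariant measure statistics, and Lyapunov spectra, but they also show that it is not assured. With Lorenz content and Chen style, the maximal exponent ranges from $0.305$ to $-1.054$ although both parents are chaotic. Other pairs blow up in finite time.

Here we solve this creation problem with guarantees. Specifically, the child receives the spectrum of the style parent exactly, and the vector field, statistics, and basin of the content parent to any accuracy. To our knowledge, no earlier result provides these properties together.

The construction builds on known ideas. Closing a typical orbit goes back to Mañé [9]. Hölder-small closing and creation of entropy were developed for maps by de Faria, Hazard, and Tresser [10]. Suspending a planar attractor in a thin tube follows Ref. [5], and our planar attractor is a variant of those of Smale and Plykin [11]. We add two ingredients: a Plykin-type attractor with constant rates of arbitrary dissipative ratio, and a closing perturbation that captures nearly the whole basin.

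Section II states the main theorem and Sec. III constructs the child. Section IV classifies the attainable signatures, Sec. V gives applications, and Sec. VI discusses limitations. The longer proofs are in the appendices.

## II. Exact Spectrum Transfer Framework

Let the content parent be $\dot x=f(x)$, with $f$ smooth on $\mathbb R^3$ and flow $\varphi^t$. Let $\mu$ be an ergodic invariant probability measure with compact support. Its *basin* $B(\mu)$ consists of the points with bounded forward orbit along which the time average of every continuous function converges to its $\mu$-average.

We assume that $\mu$ is *physical*, meaning that $B(\mu)$ has positive volume. We also assume that it is *aperiodic*, meaning that it is not carried by an equilibrium or a closed orbit. No hyperbolicity is assumed. Initial conditions are drawn from an absolutely continuous probability measure $m$ on $B(\mu)$. The sampling grid is any finite set $\Gamma\subset\mathbb R^3$.

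We represent style by a spectrum $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3)$, taken from a second parent or chosen freely. It is *admissible* if exactly one entry is zero and the sum is negative. An admissible spectrum is either *chaotic*, of the form $(\lambda_1,0,\lambda_3)$ with $0<\lambda_1<|\lambda_3|$, or *regular*, of the form $(0,\lambda_2,\lambda_3)$.

Content errors are measured by the Wasserstein distance $W_1$, the Hausdorff distance $d_H$, and the Hölder norm

$$
\|u\|_\alpha=\sup_x|u(x)|+\sup_{x\ne x'}\frac{|u(x)-u(x')|}{|x-x'|^\alpha}.
$$

A *hyperbolic attractor* is a compact, transitive, uniformly hyperbolic attracting set.

**Theorem 1.** *Let $f,\mu,m,\Gamma$ be as above and let $\lambda$ be admissible. For every $\varepsilon>0$ and $0<\alpha<1$, there is a smooth field $g$ with a hyperbolic attractor $\mathcal A$ whose physical measure $\nu$ has the following properties.*

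*(a) Content: $g=f$ on $\Gamma$, and $\|g-f\|_\alpha<\varepsilon$.*

*(b) Statistics and geometry: $W_1(\nu,\mu)<\varepsilon$ and $d_H(\mathcal A,\operatorname{supp}\mu)<\varepsilon$.*

*(c) Style: the Lyapunov spectrum of $\nu$ is $\lambda$. In the chaotic case, $\nu$ has entropy $\lambda_1$, and its pointwise dimension equals the Kaplan–Yorke dimension $2+\lambda_1/|\lambda_3|$. In the regular case, $\mathcal A$ is a limit cycle.*

*(d) Basin: $m(B(\nu))>1-\varepsilon$.*

*If the entries of $\lambda$ are distinct, as they are in the chaotic case, then $g$ can be chosen polynomial, with the norm in (a) taken over any prescribed bounded box.*

The theorem addresses all four signatures examined in Ref. [8], with the intrinsic dimension understood as the pointwise dimension. Part (d) bounds the probability of blowup by $\varepsilon$.

Temporal statistics are inherited as well. Couple $x(0)\sim\mu$ and $x'(0)\sim\nu$ optimally, and evolve them by $f$ and $g$. If $L$ is a Lipschitz constant of $f$ on a box containing both attractors, Gronwall's inequality gives

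$$
\mathbb E\sup_{0\le t\le H}|x(t)-x'(t)|\le\varepsilon(1+H)e^{LH}.\tag{1}
$$

Autocorrelations and power spectra over a fixed window therefore converge to those of the content parent.

## III. Construction and Validation of the Child System

We build a carrier for the style and a skeleton for the content, and then fuse them. The standard results that we use are stated as (F1)–(F4) in Appendix A.

### A. A Style Carrier with Constant Rates

The carrier is a periodically forced planar system.

**Lemma 1.** *For every admissible $\lambda$, there are $\tau>0$ and a smooth $\tau$-periodic planar field $v(t,y)$ with $y\cdot v<0$ for $|y|\ge1$, whose period map $P$ has the following property. For every $n\ge1$, the map $P^n$ has a hyperbolic attractor in $\{|y|<1\}$ whose physical measure has a basin of full area in the plane. The exponents of this measure are $n\tau$ times the nonzero entries of $\lambda$.*

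The proof is in Appendix B. It solves a cohomological equation so that the expansion and contraction rates are constant near the attractor. The exponents can then be read off without knowing the invariant measure.

### B. A Content Skeleton with a Large Basin

For a periodic orbit $\gamma$, let $\mu_\gamma$ be its invariant probability measure.

**Lemma 2.** *For all $\tau,\varepsilon>0$ and $0<\alpha<1$, there is a smooth field $f_2$ with a hyperbolic attracting periodic orbit $\gamma$ such that:*

- *$f_2=f$ on $\Gamma$, $\gamma\cap\Gamma=\emptyset$, and $\|f_2-f\|_\alpha<\varepsilon$;*
- *$W_1(\mu_\gamma,\mu)<\varepsilon$ and $d_H(\gamma,\operatorname{supp}\mu)<\varepsilon$;*
- *the set of points attracted to $\gamma$ has $m$-measure greater than $1-\varepsilon$;*
- *the period of $\gamma$ is an integer multiple of $\tau$.*

The proof is in Appendix C. Every orbit in $B(\mu)$ crosses a small transversal disk at a typical point of $\mu$, and we place a funnel behind that disk. The equation $\dot\varrho=-c\varrho^\alpha$ collapses a radius $r$ in unit time with $c=O(r^{1-\alpha})$. An arbitrarily strong contraction therefore has a small Hölder norm.

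### C. Fusion of the Carrier and the Skeleton

**Lemma 3.** *Take $\lambda,\tau,v$ from Lemma 1. Let a smooth field $f_2$ have a hyperbolic attracting periodic orbit $\gamma$ of period $T=n\tau$. For small $\delta>0$, there is a smooth field $g$, equal to $f_2$ outside an $O(\delta)$-neighborhood of $\gamma$, with a hyperbolic attractor $\mathcal A$ and physical measure $\nu$ satisfying Theorem 1(c) and*

$$
\|g-f_2\|_\alpha=O(\delta^{1-\alpha}),\qquad W_1(\nu,\mu_\gamma)+d_H(\mathcal A,\gamma)=O(\delta).
$$

*Almost every point attracted to $\gamma$ under $f_2$ belongs to $B(\nu)$.*

*Proof.* The normal bundle of $\gamma$ is trivial. Choose tubular coordinates $(\theta,y)\in(\mathbb R/T\mathbb Z)\times\mathbb R^2$ in which

$$
f_2=\bigl(1+O(|y|),\;J(\theta)y+O(|y|^2)\bigr).
$$

Let $X(t,\theta)$ be the propagator of $\dot y=J(t)y$, which decays exponentially. The matrix

$$
S(\theta)=\int_\theta^\infty X(t,\theta)^\top X(t,\theta)\,dt
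$$

is smooth, periodic, and positive definite. Along the linear flow, $\frac{d}{dt}(y^\top Sy)=-|y|^2$. After replacing $y$ by $S^{1/2}y$, the field $f_2$ therefore strictly decreases $|y|$ whenever $|y|$ is small and nonzero.

Take a smooth cutoff $0\le\chi\le1$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define

$$
g=f_2+\chi(|y|/\delta)\Bigl[\bigl(1,\;\delta\,v(\theta,y/\delta)\bigr)-f_2\Bigr].\tag{2}
$$

This is well defined because $\tau$ divides $T$. On $|y|\le3\delta$, the bracket is $O(\delta)$ and its derivative is $O(1)$. The gradient of the cutoff is $O(1/\delta)$. Hence $g-f_2$ has supremum $O(\delta)$ and Lipschitz constant $O(1)$, which gives the Hölder bound by interpolation.

On $\delta\le|y|\le3\delta$, the field $g$ is a convex combination of two fields that strictly decrease $|y|$. Every point attracted to $\gamma$ under $f_2$ thus enters $U=\{|y|\le\delta\}$ under $g$ and stays there.

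In $U$, the flow is the suspension of $P^n$ with constant return time $T$, scaled transversally by $\delta$. Let $\mathcal A$ and $\nu$ be the suspensions of the attractor and measure in Lemma 1. Almost every point of $U$ lies in $B(\nu)$. The same holds for points entering $U$, because flow maps preserve null sets.

The transverse exponents are those of $P^n$ divided by $T$, and the flow direction contributes zero. The spectrum is therefore $\lambda$. The entropy and dimension follow from (F1) and (F2). Finally, $\mathcal A\subset U$ and the $\theta$-marginal of $\nu$ is uniform, which gives both $O(\delta)$ estimates. ∎

*Proof of Theorem 1.* Take $\tau$ from Lemma 1 and apply Lemma 2 with $\varepsilon/2$. Apply Lemma 3 with $\delta$ so small that its errors are below $\varepsilon/2$ and the modified tube misses $\Gamma$. Parts (a)–(c) follow. Part (d) follows because $m$ is absolutely continuous. The polynomial statement is proved in Appendix D. ∎

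## IV. Classification of Attainable Signatures

### A. Sharpness of the Transfer

Let $\Sigma(g,\nu)$ denote the sum of the Lyapunov exponents of an ergodic measure $\nu$ of a smooth field $g$.

**Theorem 2.** *Let $\Omega$ be a cube containing the supports of $\mu$ and $\nu$.*

*(i) If $\nu$ is physical and is not carried by an equilibrium, then one of its exponents is zero and $\Sigma(g,\nu)\le0$.*

*(ii) With Lipschitz constants taken on $\Omega$,*

$$
|\Sigma(g,\nu)-\Sigma(f,\mu)|\le3\operatorname{Lip}(g-f)+\operatorname{Lip}(\nabla\!\cdot\! f)\,W_1(\nu,\mu).
$$

*(iii) If $\Omega=[0,1]^3$, both fields are polynomials of degree at most $n$, and $\nabla\cdot f$ is constant, then*

$$
|\Sigma(g,\nu)-\Sigma(f,\mu)|\le6n^2\sup_\Omega|g-f|.\tag{3}
$$

*Proof.* Liouville's formula gives $\Sigma(g,\nu)=\int\nabla\cdot g\,d\nu$.

For (i), the linearized flow carries $g(x)$ to $g(\varphi_g^tx)$. By recurrence, this vector has exponent zero for $\nu$-almost every $x$. Choose a set $E\subset B(\nu)$ of positive volume whose forward orbits stay in one ball. If $\Sigma>0$, then $\det D\varphi_g^t\to\infty$ on $E$. Fatou's lemma gives $\operatorname{vol}\varphi_g^t(E)\to\infty$, a contradiction.

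For (ii) and (iii), write

$$
\Sigma(g,\nu)-\Sigma(f,\mu)=\int\nabla\cdot(g-f)\,d\nu+\int\nabla\cdot f\,d(\nu-\mu).
$$

This gives (ii). In (iii), the second integral vanishes. Apply Markov's inequality, $\sup_{[0,1]}|p'|\le2n^2\sup_{[0,1]}|p|$ for $\deg p\le n$, to each of the three terms of the divergence. ∎

By (i), Theorem 1 realizes every spectrum possible for an observable nonstationary motion, except for the boundary cases of zero sum or a repeated zero exponent. By (ii), Theorem 1 fails at $\alpha=1$ whenever the target sum differs from that of the content parent.

### B. Features and Signature Landscapes

All NDTL features are functions of the sampled tensor. By Theorem 1(a), the child has zero content loss at every layer of every encoder. It also has the same Gram matrices as $f$, whatever its spectrum.

The theorem can equally be applied to an NDTL child with an aperiodic physical measure. The result has the same value of the NDTL objective as that child and any admissible spectrum. Thus the features alone do not determine whether a system is chaotic. The effect of style on chaos observed in Ref. [8] also depends on the regression basis.

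Chaotic spectra form a convex set. For any two of them, every point of the segment $(1-w)\lambda^A+w\lambda^B$, $0\le w\le1$, is therefore realized with the content of $A$. On this style sweep, the barrier, roughness, and chaos-loss terms defined in Ref. [8] all vanish.

## V. Applications of Exact Transfer

### A. Application to Lorenz-like systems

The Lorenz equations at $(\sigma,\rho,\beta)=(10,28,8/3)$ have an aperiodic physical measure [12]. Theorem 1 therefore applies unconditionally. On any box, there are polynomial systems arbitrarily close to the Lorenz field, with nearly its statistics, that have any prescribed maximal exponent in $(0,\infty)$ and any prescribed dimension in $(2,3)$.

The quadratic basis used for these systems in Ref. [8] cannot achieve this. In their standard time units, the Lorenz field has divergence $-41/3$ and Chen's field has divergence $-10$. Affine normalization to the unit cube preserves divergence. By Eq. (3), a quadratic child with Chen's spectrum and an attractor in that cube satisfies

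$$
\sup_\Omega|g-f|\ge\frac{11}{72}.
$$

A smaller error $\varepsilon$ requires degree $n\ge\sqrt{11/(18\varepsilon)}$, regardless of how the child is found.

### B. Application to attractor design

Consider any smooth embedded closed curve in $\mathbb R^3$, parametrized with period in $\tau\mathbb N$. The field $(\dot\theta,\dot y)=(1,-y)$ in a tubular neighborhood makes it an attracting orbit. Lemma 3 then gives a chaotic attractor arbitrarily close to the curve, with any chaotic admissible spectrum. For three-dimensional flows, this solves the template design problem of Ref. [3] with all exponents prescribed.

### C. Application to higher-dimensional parents

In any dimension $d\ge3$, all smooth invariants of the style parent can be transferred if content is matched in measure instead of uniformly.

**Proposition 1.** *Let $f_A,f_B$ be smooth fields on $\mathbb R^d$ with compactly supported aperiodic ergodic measures $\mu_A,\mu_B$, and let $0<\varepsilon<1$. There is a compactly supported diffeomorphism $h$ such that $g=h_*f_B$ and $\nu=h_*\mu_B$ have the following properties. The identity $g=f_A$ holds on an open set of $\nu$-measure greater than $1-\varepsilon$. Moreover, $|\int\phi\,d\nu-\int\phi\,d\mu_A|\le4\varepsilon$ for every $1$-Lipschitz $\phi$ with $|\phi|\le1$.*

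This is a smooth analogue of Halmos's conjugacy lemma [13], and it is proved in Appendix E. The child is smoothly conjugate to $f_B$. It therefore has the same spectrum, dimension, entropy, and mixing behavior, including when $f_B$ is hyperchaotic.

## VI. Concluding Remarks

In three dimensions, content and Lyapunov spectrum can be chosen independently. Content can be matched to any accuracy in every Hölder norm below the Lipschitz threshold, while the spectrum is matched exactly.

The result has limitations. The smooth child in Eq. (2) exhibits band chaos: it follows a long closed orbit, and its exponents act at the small transverse scale $\delta$. Equation (1) shows that some separation of scales is unavoidable for an accurate child, but it does not force this band structure. We give no upper bound on the period or the polynomial degree, and the boundary spectra are not treated. Finding the least degree needed for a given accuracy, for which Eq. (3) is a lower bound, is a natural next problem.

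## Data and Code Availability

This work is analytical. No data or code were produced.

## Appendix A: Standard Results

**(F1)** Suppose that the maximal invariant set in a compact trapping region of a smooth diffeomorphism or flow is hyperbolic. It contains finitely many hyperbolic attractors, each containing the unstable manifolds of its points. Each carries a unique Sinai–Ruelle–Bowen measure, which is ergodic and physical and has entropy equal to the sum of its positive exponents. Almost every point of the region lies in the basin of one of these measures [14].

**(F2)** An ergodic measure of a smooth surface diffeomorphism, with entropy $h$ and exponents $\chi_u>0>\chi_s$, has pointwise dimension $h(1/\chi_u+1/|\chi_s|)$ almost everywhere. For the physical measure of a nonperiodic hyperbolic attractor of a three-dimensional flow, the formula holds with $1$ added [15].

**(F3)** A hyperbolic attractor of a flow persists and varies continuously under $C^1$-small perturbations. A fixed compact set attracted to it remains attracted. Its physical measure and invariant splitting, and hence the exponents of that measure in dimension three, depend continuously on the field in the $C^3$ topology [16].

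**(F4)** A compactly supported diffeomorphism of the plane is smoothly isotopic to the identity with support in a fixed compact set. An orientation-preserving embedding of finitely many disjoint smooth closed balls of $\mathbb R^d$ into $\mathbb R^d$, $d\ge2$, extends to a compactly supported diffeomorphism [17].

## Appendix B: Construction of the Style Carrier

We prove Lemma 1. For a regular spectrum, take $\tau=1$ and $v=\operatorname{diag}(\lambda_2,\lambda_3)y$. From now on, $\lambda$ is chaotic.

### 1. A cohomological equation

Let $M=\begin{pmatrix}5&2\\2&1\end{pmatrix}$ act on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. It has eigenvalues $3\pm2\sqrt2$ and orthonormal unstable and stable eigenvectors $e_u,e_s$. The four half-integer points $p_0,\dots,p_3$ are fixed by $M$ and by $x\mapsto-x$. Around them, use the disjoint boxes

$$
x=p_j+ue_u+se_s,\qquad|u|,|s|\le a=\tfrac1{10}.
$$

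Choose an even smooth function $w\ge0$, supported in $(-1,1)$, with $\int w=1$ and $w(0)>0$. Put $w_\eta(s)=\eta^{-1}w(s/\eta)$ and $W(s)=\int_0^sw$. For $0<\eta\le a$, let $\rho_\eta=\frac14w_a(u)w_\eta(s)$ in each box and $\rho_\eta=0$ elsewhere. This function is even and has mean $1$.

The slope of $e_s$ is a quadratic irrational, so $|\xi\cdot e_s|\ge\mathrm{const}/|\xi|$ for nonzero $\xi\in\mathbb Z^2$. Dividing Fourier coefficients by $2\pi i\,\xi\cdot e_s$ gives a smooth odd solution $\psi_a$ of $\partial_s\psi_a=\rho_a-1$. In each box, set

$$
\psi_\eta=\psi_a+\tfrac14w_a(u)\bigl[W(s/\eta)-W(s/a)\bigr],
$$

and set $\psi_\eta=\psi_a$ elsewhere. The correction is supported inside the boxes. Hence $\psi_\eta$ is smooth and odd, and $\partial_s\psi_\eta=\rho_\eta-1$. In box $j$,

$$
\psi_\eta(u,s)=c_j(u)-s+\tfrac14w_a(u)W(s/\eta),\tag{B1}
$$

where $c_j(u)=\psi_a(u,0)$ is independent of $\eta$ and $c_j(0)=0$.

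Since $w_a(0)>0$, we can fix $k\ge1$ so large that $\Lambda=(3+2\sqrt2)^k$ satisfies

$$
q_0:=\min_j\min_{|u|\le a/\Lambda}\Bigl(\tfrac18w_a(u)-|c_j(u)|\Bigr)>0.
$$

### 2. The map and its trapping region

Set

$$
\tau=\frac{\ln\Lambda}{\lambda_1},\qquad b=e^{\lambda_3\tau},\qquad\kappa=\Lambda^{-1}-b.
$$

The condition $\lambda_1+\lambda_3<0$ is exactly $\kappa>0$. Fix $\eta<\min(a,\kappa q_0)$ and define

$$
F(x)=M^kx+\kappa\psi_\eta(x)e_s.
$$

In the basis $(e_u,e_s)$,

$$
DF=\begin{pmatrix}\Lambda&0\\ \kappa\,\partial_u\psi_\eta&b+\kappa\rho_\eta\end{pmatrix}.\tag{B2}
$$

Thus $F$ is a local diffeomorphism of degree one, and hence a diffeomorphism. It commutes with $x\mapsto-x$.

Let $H_j=\{|u|<a,\ |s|<\eta\}$ in box $j$, and let $N=\mathbb T^2\setminus\bigcup_jH_j$. By Eq. (B1), $F(u,s)=(\Lambda u,G(u,s))$ in box $j$, where

$$
G=bs+\kappa\bigl[c_j(u)+\tfrac14w_a(u)W(s/\eta)\bigr].
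$$

For $|u|\le a/\Lambda$, we have $\pm G(u,\pm\eta)\ge\kappa q_0>\eta$. The intermediate value theorem gives $F(H_j)\supset\overline{H_j}$, so $F(N)\subset\operatorname{int}N$.

This argument also shows that if $F(x)\in H_j$, then $x\in H_j$ and $u(Fx)=\Lambda u(x)$. An orbit that never enters $N$ must therefore have $u=0$. Hence almost every orbit enters $N$.

On $N$, we have $\rho_\eta=0$, so the diagonal of Eq. (B2) is the constant pair $(\Lambda,b)$. The direction $e_s$ is invariant and contracted. A sufficiently wide cone about $e_u$ is invariant, and $u$-components in it grow by the factor $\Lambda$. The maximal invariant set in $N$ is thus hyperbolic. Every ergodic measure on it has exponents

$$
\ln\Lambda=\lambda_1\tau,\qquad\ln b=\lambda_3\tau.
$$

To prepare for a quotient, we make $F$ a homothety near each $p_j$. Write $\varrho=(u^2+s^2)^{1/2}$, and choose $C$ with $|\Lambda s-G|\le C\varrho$ near $p_j$. Take a radial cutoff $0\le\chi\le1$, supported in a small disk in $H_j$ and equal to $1$ near $p_j$, with $\varrho|\nabla\chi|\le b/(2C)$. A slowly varying function of $\ln\varrho$ has these properties.

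Replace $G$ by $G+\chi(\Lambda s-G)$. Its $s$-derivative is at least $b/2$, so the modified map, still called $F$, is an odd diffeomorphism. The other conclusions above are unchanged, because neither the $u$-component nor the map near $N$ has changed. We still have $F(x)=M^kx+\Psi(x)e_s$ for a smooth function $\Psi$ on the torus.

### 3. Uniqueness of the attractor

Define

$$
\pi(x)=\lim_{l\to\infty}M^{kl}F^{-l}(x)=x-\sum_{i\ge1}\Lambda^{1-i}\Psi(F^{-i}x)\,e_s.
$$

The series converges uniformly, and $\pi\circ F=M^k\circ\pi$. The map $\pi$ sends each stable line $x+\mathbb Re_s$ into itself. It is nondecreasing there, being a limit of increasing maps. Its fibers are therefore intervals in stable lines.

Every hyperbolic attractor of $F^n$ in $N$ contains a short unstable arc, which is transverse to $e_s$. The semiconjugacy maps this arc into an unstable line of $M$. The image is a nondegenerate segment, because $\pi$ moves points only along $e_s$. The iterates of that segment under $M^{kn}$ have dense union. Hence $\pi$ maps the attractor onto $\mathbb T^2$.

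If there were two attractors, every fiber would meet both and would be a nondegenerate interval. A stable line would then contain uncountably many disjoint nondegenerate intervals, which is impossible. By (F1), $F^n$ has exactly one attractor in $N$, and its physical measure has a basin of full area.

### 4. Passage to a planar flow

The quotient $\mathbb T^2/(x\sim-x)$ is a sphere, with smooth coordinate $z=(u+is)^2$ near each $p_j$. In that coordinate, $F$ is $z\mapsto\Lambda^2z$. It therefore descends to a diffeomorphism of the sphere. The quotient map is a local diffeomorphism near $N$, so the attractor, its physical measure, and its exponents descend too.

Identify the sphere minus $p_0$ with the plane by a diffeomorphism equal to $y=1/z$ near $p_0$. We obtain a planar diffeomorphism $P$ with $P(y)=\Lambda^{-2}y$ for large $|y|$.

By (F4), there is a compactly supported isotopy $Q_t$, $0\le t\le\tau$, from the identity to $Q=\Lambda^2P$. Take it constant near both ends, and set

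$$
P_t=e^{-2\lambda_1t}Q_t,\qquad v(t,\cdot)=\dot P_t\circ P_t^{-1}.
$$

Then $P_\tau=P$, and $v=-2\lambda_1y$ near $t=0$, near $t=\tau$, and for large $|y|$. Thus $v$ extends smoothly and periodically in time. After rescaling $y$, we have $v=-2\lambda_1y$ for $|y|\ge1$. ∎

## Appendix C: Construction of the Content Skeleton

We prove Lemma 2.

### 1. A typical return

Since $\mu$ is ergodic and aperiodic, it gives zero mass to each orbit. Choose $p\in B(\mu)\cap\operatorname{supp}\mu$ whose orbit avoids $\Gamma$. This point is neither fixed nor periodic.

Fix a flow box disjoint from $\Gamma$, with coordinates $-\ell\le t\le2\ell$ and $|y|\le r_0$, in which $f=\partial_t$ and $p=(0,0)$. For $r<r_0/2$, let $D_r=\{t=0,\ |y|<r\}$. Every orbit in $B(\mu)$ crosses $D_r$ infinitely often, since the open set $\{|t|<\ell,\ |y|<r\}$ has positive $\mu$-measure.

Exclude the countably many $r$ for which the orbit of $p$ meets $\partial D_r$. Let $T_r$ be the first return time of $p$ to $D_r$, and let $q$ be the return point. Then $0<|q|<r$, and $T_r\to\infty$ as $r\to0$. The first return map $R$ to $\overline{D_r}$ is smooth near $y=0$, with $R(0)=q$.

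### 2. The funnel

For $0\le\varrho\le r$, put

$$
h_0(\varrho)=c\Bigl[\frac{\varrho(r-\varrho)}r\Bigr]^\alpha,\qquad c=2r^{1-\alpha}\int_0^1\frac{dx}{[x(1-x)]^\alpha},
$$

and put $h_0=0$ for $\varrho>r$. Then $\int_0^rd\varrho/h_0=1/2$. The expression in brackets is $1$-Lipschitz, so $h_0$ has Hölder seminorm at most $c$.

For $0<\sigma<r/2$, choose a smooth function $\zeta$ on $[0,\infty)$ with $0\le\zeta(x)\le x$ and $0\le\zeta'\le2$. Require that $\zeta=0$ near $0$ and $\zeta(x)=x$ for $x\ge h_0(\sigma)$. Define

$$
h=\zeta\circ h_0,\qquad Y(y)=-h(|y|)\frac{y}{|y|}.
$$

The field $Y$ is smooth and supported in $0<|y|<r$, and $h=h_0$ on $[\sigma,r-\sigma]$. For $0<|y|\le|y'|$,

$$
|Y(y)-Y(y')|\le2c|y-y'|^\alpha+2c|y|^\alpha\min\Bigl(1,\frac{|y-y'|}{|y|}\Bigr)\le4c|y-y'|^\alpha.
$$

Also $|Y|\le cr^\alpha$. Choose a smooth function $\beta\ge0$, supported in $(0,\ell)$, with integral $1$. Set $f_1=\partial_t+\beta(t)Y(y)$ in the box and $f_1=f$ elsewhere. Uniformly in $\sigma$,

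$$
\|f_1-f\|_\alpha=O(r^{1-\alpha}).\tag{C1}
$$

Passage through the funnel applies the time-one map $\Phi$ of $Y$. The travel time from radius $r-\sigma$ to radius $\sigma$ is less than $1/2$. Hence $\Phi$ maps $\{|y|\le r-\sigma\}$ into $\{|y|\le\sigma\}$.

Fix a closed disk $K$ centered at $q$ and contained in $0<|y|<r$. For small $\sigma$ and $y\in K$, the tangential and radial singular values of $D\Phi$ satisfy

$$
\frac{|\Phi(y)|}{|y|}\le\frac\sigma{|y|},\qquad\frac{h(|\Phi(y)|)}{h(|y|)}\le\frac{c\sigma^\alpha}{h_0(|y|)}.
$$

Both tend to zero uniformly on $K$ as $\sigma\to0$. For small $\sigma$, the return map $R\circ\Phi$ of $f_1$ therefore sends $\{|y|\le r-\sigma\}$ into $\operatorname{int}K$ and is a contraction on $K$. Its fixed point gives a hyperbolic attracting periodic orbit $\gamma$. This orbit attracts every orbit that crosses $\{t=0,\ |y|\le r-\sigma\}$.

### 3. Statistics and basin

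Parametrize $\gamma$ from its crossing of $D_r$. For $0\le t\le\ell$, it stays within $O(r)$ of $\varphi^tp$. For the rest of its period, it follows an $f$-orbit that starts within $O(\sigma)$ of $p$.

At fixed $r$, as $\sigma\to0$, this second part converges uniformly to the corresponding orbit segment of $p$, and the period $T$ tends to $T_r$. In particular, $\gamma$ avoids $\Gamma$ for small $\sigma$. As $r\to0$, the segments $\varphi^{[0,T_r]}p$ equidistribute with respect to $\mu$ and become dense in $\operatorname{supp}\mu$. Taking $\sigma=\sigma(r)$ sufficiently small gives

$$
T\to\infty,\qquad W_1(\mu_\gamma,\mu)\to0,\qquad d_H(\gamma,\operatorname{supp}\mu)\to0.\tag{C2}
$$

Let $Z_r=\{0\le t\le\ell,\ |y|\le r\}$. For $x\in B(\mu)\setminus Z_r$, let $y(x)$ be the first crossing of $D_r$ by its $f$-orbit. The orbits of $f$ and $f_1$ agree until that crossing. Thus $x$ is attracted to $\gamma$ whenever $|y(x)|\le r-\sigma$.

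Since $|y(x)|<r$, these sets increase to $B(\mu)\setminus Z_r$ as $\sigma\to0$. After decreasing $\sigma(r)$, the attracted mass is at least $1-m(Z_r)-r$. This tends to $1$ by absolute continuity of $m$.

### 4. Adjustment of the period

Fix a smooth function $\chi\ge0$, independent of $r$, supported in the flow box, with $\chi(p)>0$. Put $f_2=f_1/(1+\xi\chi)$ for $\xi\ge0$. This preserves the orbits, the basin, and the values on $\Gamma$. The period becomes

$$
T\Bigl(1+\xi\int\chi\,d\mu_\gamma\Bigr).
$$

By Eq. (C2), the integral tends to $\int\chi\,d\mu>0$. Some $\xi=O(1/T)$ therefore makes the period a multiple of $\tau$. The field changes by $O(\xi)$ in $\|\cdot\|_\alpha$, and $\mu_\gamma$ changes by a density $1+O(\xi)$. Together with Eqs. (C1) and (C2), this proves the lemma for small $r$. ∎

## Appendix D: Closed-Form Children

Assume that the entries of $\lambda$ are distinct, and let $g$ be the smooth child of Theorem 1. Parametrize nearby admissible spectra $\lambda'$ by their two nonzero entries.

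We first construct a $C^3$-continuous family $g_{\lambda'}$, with $g_\lambda=g$, whose members equal $f$ on $\Gamma$ and have spectrum $\lambda'$. In the regular case, vary the diagonal entries of $v$ in Eq. (2).

In the chaotic case, replace $b$ by a nearby $b'$ in Appendix B, keeping $k,\tau,\eta$, and the cutoffs fixed. The required strict inequalities persist. The resulting map $Q'$ depends smoothly on $b'$ and has support in a fixed compact set. Use the isotopy

$$
\bigl[\mathrm{id}+\vartheta(t)(Q'\circ Q^{-1}-\mathrm{id})\bigr]\circ Q_t,
$$

where $\vartheta$ is a smooth step from $0$ to $1$, constant near both ends. The rescaling of $y$ can be chosen once for all $b'$ near $b$. Equation (2), with the same $\delta$, then gives the spectrum $(\lambda_1,0,\tau^{-1}\ln b')$.

Next, multiply the field by $1+(\omega-1)\chi_0$, where $\chi_0$ is smooth and compactly supported, equals $1$ near $U$, and vanishes on $\Gamma$. This multiplies the spectrum by $\omega$. The parameters $(\omega,b')$ near $(1,b)$ give the required family.

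Choose a compact set $K_0$ attracted to $\mathcal A$ with $m(K_0)>1-\varepsilon$. Enlarge the prescribed box $\Omega$ so that its interior contains $\Gamma$, $U$, and the closure of the forward orbit of $K_0$. By (F1) and (F3), the strict inequalities in Theorem 1(a), (b), and (d) persist in a $C^3(\Omega)$-neighborhood of $g$. Choose a closed disk $\Delta$ centered at $\lambda$ whose fields $g_{\lambda'}$ all lie in that neighborhood.

Each $g_{\lambda'}$ can be approximated in $C^3(\Omega)$ by a polynomial field. A small interpolation correction makes the polynomial equal to $f$ on $\Gamma$. A finite partition of unity on $\Delta$ then gives a continuous family of polynomial fields $p_{\lambda'}$, equal to $f$ on $\Gamma$ and uniformly as close to $g_{\lambda'}$ as desired.

Let $\operatorname{spec}(\lambda')$ be the spectrum of the continued attractor of $p_{\lambda'}$. By (F3) and compactness, this map is continuous, and we can make $|\operatorname{spec}(\lambda')-\lambda'|$ smaller than the radius of $\Delta$. The map

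$$
\lambda'\mapsto\lambda+\lambda'-\operatorname{spec}(\lambda')
$$

then sends $\Delta$ into itself. At a Brouwer fixed point, $\operatorname{spec}(\lambda')=\lambda$. The entropy and dimension follow from (F1) and (F2). ∎

## Appendix E: Transfer by Conjugacy

We prove Proposition 1. By the ergodic theorem and Egorov's theorem, there are a time $H$ and a set $E$ of nonperiodic points with $\mu_A(E)>0$ that have the following property. For $p\in E$ and $t\ge H$, the average of each test function $\phi$ over $\varphi_A^{[0,t]}p$ is within $\varepsilon$ of $\int\phi\,d\mu_A$. Since single orbits have measure zero, $E$ meets infinitely many orbits.

At a nonperiodic point of $\operatorname{supp}\mu_B$, take a closed transversal disk $D$ so small that its return time $R$ exceeds $H+1$. By ergodicity and recurrence, $\mu_B$-almost every point is uniquely $\varphi_B^tx$ with $x\in D$ and $0\le t<R(x)$. In these coordinates, $\mu_B=\mu_D\times dt$, where $\mu_D$ is invariant under the return map and $\int R\,d\mu_D=1$.

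Choose the radius so that $\mu_D(\partial D)=0$. Then $R$ is continuous at $\mu_D$-almost every point. Apply the Vitali–Besicovitch covering theorem to disks on which $R$ is nearly constant. This gives finitely many disjoint closed disks $D_i\subset\operatorname{int}D$ and times $t_i$ with

$$
H\le t_i<\inf_{D_i}R,\qquad\sum_it_i\,\mu_D(D_i)>1-\varepsilon.
$$

The cylinders $Z_i=\varphi_B^{[0,t_i]}(D_i)$ are embedded and disjoint.

Choose points $p_i\in E$ on distinct orbits. Let $e_i$ map $D_i$ affinely onto a small disk centered at $p_i$ and transverse to $f_A$. Near $Z_i$, define

$$
h(\varphi_B^tx)=\varphi_A^t(e_ix).
$$

Choose the orientation of $e_i$ so that $h$ preserves orientation. Take the image disks so small that the image cylinders are embedded and disjoint, and so that $|\varphi_A^t(e_ix)-\varphi_A^tp_i|\le\varepsilon$ for $0\le t\le t_i$. Enlarge the cylinders slightly to smooth balls and extend $h$ by (F4).

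Then $h_*f_B=f_A$ near $\bigcup_ih(Z_i)$, a set of $\nu$-measure greater than $1-\varepsilon$. On each image cylinder, the average of $\phi$ is within $2\varepsilon$ of $\int\phi\,d\mu_A$. The remaining mass contributes an error of at most $2\varepsilon$. ∎
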